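\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sat}{sat}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\half}{\frac{1}{2}}

\title{A Short Proof of the Linear Bound\\ for $k$-Dense Cycle Saturation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the saturation game for a family of cycles $\cC$, two players build a graph on $n$ vertices one edge at a time without creating a member of $\cC$. One player wants the final graph to have many edges, the other wants it to have few, and $\sat_g(n,\cC)$ is the number of edges under optimal play. English, Masa\v{r}\'ik, McCourt, Meger, Ross, and Spiro proved that $\sat_g(n,\cC)\le \half(k-1)(n-1)+1$ whenever $\cC$ is $k$-dense, a condition which allows the forbidden lengths to grow exponentially.

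We give a short proof of this theorem and remove the additive $1$. The proof records the position by a rooted tree and restores it after each move by one repair rule.
\end{abstract}

\section{Introduction}

Let $\cF$ be a family of graphs. A graph is \emph{$\cF$-free} if none of its subgraphs is isomorphic to a member of $\cF$. The \emph{$\cF$-saturation game} starts from $n$ isolated vertices. Max and Mini, in this order, take turns adding an edge which keeps the graph $\cF$-free, until no such edge is left. Max tries to maximize the final number of edges and Mini tries to minimize it. The value of this game is the \emph{game saturation number} $\sat_g(n,\cF)$.

F\"uredi, Reimer, and Seress \cite{FRS} introduced the game for triangles, and Carraher, Kinnersley, Reiniger, and West \cite{CKRW} studied it for general families. Among other results, the latter authors showed that the value is $\lfloor n^2/4\rfloor$ when all odd cycles are forbidden. Spiro \cite[Theorem~1.4]{spiro} found that it drops to at most $2n-2$ once triangles are allowed, because Mini can then prevent all cycles of length at least $5$. English, Masa\v{r}\'ik, McCourt, Meger, Ross, and Spiro \cite{EMMMRS} extended this idea to the following much sparser families.

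\begin{definition}[{\cite[Definition~1.5]{EMMMRS}}]\label{def:dense}
Let $k\ge 5$. A family of cycles $\cC$ is \emph{$k$-dense} if
\begin{enumerate}
\item $C_k\in\cC$, and also $C_{k+1}\in\cC$ when $k\ge 6$,
\item every cycle in $\cC$ has length at least $k$, and
\item for each integer $s\ge 3$, some $C_\ell\in\cC$ satisfies $s+2\le \ell\le 3+(k-2)(s-2)$.
\end{enumerate}
\end{definition}

For instance, the cycles of lengths $3^r+4$ with $r\ge 0$ form a $5$-dense family. The main theorem of \cite{EMMMRS} is the following.

\begin{theorem}[{\cite[Theorem~1.6]{EMMMRS}}]\label{thm:old}
Every $k$-dense family $\cC$ satisfies
\[\sat_g(n,\cC)\le \half(k-1)(n-1)+1.\]
\end{theorem}

The original proof, which is the only one we know of, follows the block decomposition of the graph through the game. It maintains five properties on one part of the graph and allows two kinds of exceptional structure on the rest. The verification takes nine lemmas and an analysis of thirteen cases and subcases.

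\subsection{Our Results}

We give a short proof of Theorem~\ref{thm:old} in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\cC$ be $k$-dense. Then either player, moving first or second, can ensure that no cycle of length at least $k$ appears in the $\cC$-saturation game. Moreover,
\[\sat_g(n,\cC)\le \half(k-1)(n-1).\]
\end{theorem}

The odd cycles of length at least $5$ form a $5$-dense family, so Spiro's bound $2n-2$ is a special case.

We keep the basic plan of \cite{EMMMRS}, which is to grow the graph from one vertex so that distant vertices are joined by paths of many lengths. We also borrow their notion of a finished vertex and their way of rerouting paths. The new ingredient is a rooted tree on all $n$ vertices, some of whose edges need not have been played. In this tree, isolated vertices and both exceptional structures of \cite{EMMMRS} become the same defect: a vertex which is not adjacent to its parent. One rule repairs this defect wherever it occurs, and this rule replaces the case analysis. Blocks are not needed, nor are Properties~4 and~5 of \cite[Definition~3.2]{EMMMRS}.

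Section~\ref{S:basics} fixes notation, Section~\ref{S:dense} proves Theorem~\ref{thm:main}, and Section~\ref{S:con} discusses where the hypotheses are used.

\subsection{Preliminaries}\label{S:basics}

The \emph{length} of a path is its number of edges. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and two vertices are \emph{siblings} if they have the same parent. A non-edge $e$ of $G$ is a \emph{legal move} if $G+e$ is $\cC$-free. The only outside result we use is the following.

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{thm:EG}
For $m\ge 1$, a graph on $N$ vertices with no path of length $m$ has at most $\half(m-1)N$ edges.
\end{theorem}

\section{$k$-Dense Families of Cycles}\label{S:dense}

Fix a $k$-dense family $\cC$, a set $V$ of $n$ vertices, and a vertex $h\in V$.

Our aim is to keep the graph close to a tree rooted at $h$ with extra edges only between siblings. Lemma~\ref{lem:legal} shows that the opponent has no legal way to destroy this shape. What the opponent can do is connect siblings which are not yet adjacent to their parent. We answer by moving at most two vertices of degree one down the tree, which costs no move, and then playing one missing tree edge.

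\subsection{Good Frames}

\begin{definition}
A \emph{frame} for a graph $G$ on $V$ is a tree $T$ on $V$, rooted at $h$, such that every edge of $G$ is an edge of $T$ or joins two siblings. We do not require $T\subseteq G$. A vertex other than $h$ is \emph{loose} if it is not adjacent in $G$ to its parent.

The \emph{sibling graph} $S$ has vertex set $V\setminus\{h\}$ and consists of the edges of $G$ which join siblings. Its components are called \emph{groups}.
\end{definition}

All vertices of a group have the same parent. We call a path \emph{long} if it has at least $k-1$ vertices, and we call a vertex \emph{finished} if it is an endpoint of a path in $S$ with $k-2$ vertices.

\begin{definition}
A frame for $G$ is \emph{good} if the following hold.
\begin{enumerate}
\item[{\normalfont(G1)}] The graph $S$ has no long path.
\item[{\normalfont(G2)}] Every vertex other than $h$ which has a child is finished.
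\item[{\normalfont(G3)}] A group containing a loose vertex contains only one, and consists of childless children of $h$.
\item[{\normalfont(G4)}] If $k=5$, then every loose vertex has degree at most $1$ in $G$.
\end{enumerate}
A graph is \emph{good} if it has a good frame.
\end{definition}

The star centered at $h$ is a good frame for the empty graph. In any good frame, a loose vertex is childless, so all of its neighbors lie in its group.

\subsection{Preliminary Lemmas}

Our first lemma bounds the size of a good graph. It also shows that any move which produces a good graph is legal.

\begin{lemma}\label{lem:sparse}
A good graph $G$ has at most $\half(k-1)(n-1)$ edges and no cycle of length at least $k$. In particular, it is $\cC$-free.
\end{lemma}

\begin{proof}
By (G1) and Theorem~\ref{thm:EG}, the graph $S$ has at most $\half(k-3)(n-1)$ edges. The frame accounts for at most $n-1$ more.

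Let $C$ be a cycle in $G$, and let $z$ be the parent of a deepest vertex of $C$. Every edge of $G$ leaving the set of proper descendants of $z$ ends at $z$. The connected graph $C-z$ therefore lies in this set, and by the choice of $z$ it consists of children of $z$. Thus $C-z\subseteq S$, and (G1) gives $|C|-1\le k-2$.
\end{proof}

Next we describe the moves available to the opponent. The rerouting in this proof is that of \cite[Lemmas~3.5 and~3.6]{EMMMRS}.

\begin{lemma}\label{lem:legal}
Let $T$ be a good frame for $G$, and let $uv$ be a legal move with $u$ at least as deep as $v$. If $uv\notin E(T)$ and $u,v$ are not siblings, then $u$ has depth at least $2$ and $v$ is loose and isolated.
\end{lemma}

\begin{proof}
Since $v$ is neither the parent nor a sibling of $u$, the $u$--$v$ path in $T$ begins with two steps towards the root. In particular, $u$ has depth at least $2$. Suppose that $v$ is not both loose and isolated.

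If $v$ is not loose, then this path lies in $G$ by (G3), and we call it $Q$. If $v$ is loose, then only its last edge $hv$ is missing from $G$, and we obtain $Q$ by replacing that edge with $(h,w,v)$ for some neighbor $w$ of $v$. By (G3), the vertex $w$ is a childless child of $h$ and is adjacent to $h$, so $Q$ is again a path in $G$.

Write $Q=(q_0,\dots,q_d)$ with $q_0=u$, and let
\[Z=\{q_i: 2\le i\le \max(2,d-2)\}.\]
Each $z\in Z$ is next to a child $x_1$ on $Q$ which has a child of its own. By (G2) there is a path $(x_1,\dots,x_{k-2})$ in $S$, and by (G3) all of its vertices are adjacent to $z$. We use it to lengthen $Q$ at $z$.

If $Q$ avoids $x_2,\dots,x_{k-2}$, we replace the edge $x_1z$ by $(x_1,\dots,x_j,z)$, where $1\le j\le k-2$. This adds any amount from $0$ to $k-3$ to the length.

Otherwise $Q$ meets the group of $x_1$ twice. A loose $v$ and its neighbor $w$ are not in this group, by (G3). Hence $z$ is the vertex of $Q$ of least depth, $Q$ has a subpath $(x_1,z,x_m)$ with $m\ge 2$, and $Q$ contains no other $x_i$. We replace this subpath by
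\[
\begin{cases}
(x_1,\dots,x_{j-1},z,x_m) & \text{for } 2\le j\le m,\\
(x_1,\dots,x_{m-1},z,x_j,x_{j-1},\dots,x_m) & \text{for } m<j\le k-2.
\end{cases}
\]
The new subpath has length $j$, so this adds any amount from $0$ to $k-4$.

The change at $z$ removes only edges between $z$ and its children, and inserts only children of $z$. The changes at different vertices of $Z$ can therefore be made independently.

If $d=2$, then $q_2$ is an endpoint of $Q$ and we can add $k-3$. If $d=3$, we can add $k-4$. In both cases $uv$ closes a $C_k$. If $d\ge 4$, then $|Z|=d-3$, and the second alternative occurs at most once. So $G+uv$ has cycles of all lengths from $d+1$ to
\[(d+1)+(k-3)(d-3)-1=3+(k-2)(d-3).\]
Taking $s=d-1$ in Definition~\ref{def:dense}, one of them lies in $\cC$. This contradicts the legality of $uv$.
\end{proof}

\subsection{The Main Result}

We can now give the repair rule.

\begin{proposition}\label{prop:repair}
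Let $T$ be a good frame for $G$, let $e$ be a legal move, and put $G'=G+e$. Then $G'$ is good or can be made good by adding one edge. If $T$ has no loose vertex, then $G'$ is good.
\end{proposition}

\begin{proof}
Adding an edge of $T$ to $G$ preserves (G1)--(G4), so assume $e=uv\notin E(T)$, with $u$ at least as deep as $v$.

\medskip\noindent
\textbf{Step 1: Place $e$ in a group.}
If $u$ and $v$ are not siblings, then by Lemma~\ref{lem:legal} the vertex $u$ has depth at least $2$ and $v$ is loose and isolated. In this case we move the childless vertex $v$ in $T$ so that it becomes a sibling of $u$. Either way, we now have a frame for $G'$ with sibling graph $S+e$ and the same loose vertices as before.

Let $K$ be the group containing $e$, and let $z$ be the parent of its vertices. Since $K$ is formed from one or two old groups, it has at most two loose vertices. Moreover,
\begin{itemize}
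\item[$(*)$] if $K$ has two loose vertices, then they lie in different components of $K-e$, and $K$ consists of childless children of $h$. If also $k=5$, then one of the two has degree $1$ in $G'$.
\end{itemize}
Indeed, in this situation $e$ joins two old groups which each have a loose vertex. By (G3) both consist of childless children of $h$, so $v$ was not moved, and the first sentence follows. Suppose $k=5$ and both loose vertices have degree at least $2$ in $G'$. By (G4) they are $u$ and $v$, and they have neighbors $u'$ and $v'$ in their respective old groups. Then $(h,u',u,v,v',h)$ is a $C_5$ in $G'$, which is impossible.

\medskip\noindent
\textbf{Step 2: Locate the long paths.}
Let $L$ be the set of loose vertices of $K$ with degree $1$ in $G'$. We claim that $K-L$ has no long path.

Suppose it has one. Among the longest paths in $K-L$, choose $P=(v_1,\dots,v_m)$ with as few loose endpoints as possible. Then $m\ge k-1$, so $P$ contains $e$ by (G1).

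Assume $v_1$ is loose. As $v_1\notin L$, it has a neighbor $w\ne v_2$ in $K$. The edge $v_1w$ is not on $P$ and hence is not $e$, so $w$ is not loose by $(*)$. Since $P$ is longest, $w=v_j$ for some $j\ge 3$. Now $v_1$ and $v_{j-1}$ lie on a common cycle in $K$, so $v_{j-1}$ is not loose, again by $(*)$. The rotated path $(v_{j-1},\dots,v_1,v_j,\dots,v_m)$ then contradicts the choice of $P$.\footnote{This is the standard rotation of P\'osa \cite{Posa}. It also appears in \cite[Lemmas~3.3 and~3.9]{EMMMRS}.} By symmetry, neither $v_1$ nor $v_m$ is loose.

Since $G'$ has no $C_k$ through $z$, each pair $\{v_i,v_{i+k-2}\}$ of vertices of $P$ contains a loose vertex. This rules out $m=k-1$. It also rules out $m\ge k+1$, as the pairs for $i=1,2,3$ would be disjoint and give three loose vertices. So $m=k$, and $v_2$ and $v_{k-1}$ are loose. If $k=5$, this contradicts $(*)$. If $k\ge 6$, then $(z,v_1,\dots,v_k,z)$ is a forbidden $C_{k+1}$. The claim follows.

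\medskip\noindent
\textbf{Step 3: Repair the frame.}
Choose an inclusion-minimal set $R\subseteq L$ such that $K-R$ has no long path, and make each vertex of $R$ a child of its unique neighbor.

By minimality, each $r\in R$ lies on a long path in $K-(R\setminus\{r\})$, and having degree $1$ it is an endpoint. Its neighbor is therefore an endpoint of a path with $k-2$ vertices in $K-R$. In particular, no vertex of $R$ receives a child, and we again have a frame for $G'$. Its groups are $K-R$, the single vertices of $R$, and the old groups outside $K$.

This frame satisfies (G1) by the choice of $R$. It satisfies (G2) because the new parents are finished, as we just saw, while the old group of any old parent has no loose vertex and so avoids $R$. The vertices of $R$ are no longer loose, and no childless vertex outside $K$ has gained a child or an edge. Thus (G3) and (G4) can fail only in $K-R$.

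If $K-R$ has no loose vertex, then $G'$ is good. This includes the case that $T$ had no loose vertex. Otherwise, let $a$ be a loose vertex of $K-R$ of largest degree, and add the tree edge $az$ to $G'$. If a loose vertex $b$ remains in $K-R$, then $a$ and $b$ were the two loose vertices of $K$, so $R$ is empty. Then $(*)$ gives (G3), and together with the choice of $a$ it gives (G4). Hence $G'+az$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty graph is good. We play so that the graph is good after each of our moves; all such moves are legal by Lemma~\ref{lem:sparse}.

If the opponent moves from a good graph to one which is not good, we add the edge supplied by Proposition~\ref{prop:repair}. In particular, the game cannot end at such a graph. If the graph is already good at our turn and the game is not over, we fix a good frame and join a loose vertex to its parent, which keeps the frame good. If there is no loose vertex, we make any legal move, and the result is good by the last sentence of Proposition~\ref{prop:repair}.

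The final graph is therefore good, and Lemma~\ref{lem:sparse} gives both conclusions.
\end{proof}

\section{Concluding Remarks}\label{S:con}

The third condition of Definition~\ref{def:dense} is needed only at the end of Lemma~\ref{lem:legal}. The assumption $C_{k+1}\in\cC$ is needed only at the end of Step~2, where it excludes a path on $k$ siblings whose second and second-to-last vertices are loose. For $k=5$, property (G4) excludes this path instead. This one configuration is all that keeps our argument from answering the following question, which we leave open.

\begin{problem}[{\cite[Problem~4.1]{EMMMRS}}]
For odd $k\ge 7$, does Theorem~\ref{thm:old} remain true without the assumption $C_{k+1}\in\cC$?
\end{problem}

\end{document}
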